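\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\N{\mathbb{N}}
\def\G{\mathcal{G}} \def\h{\mathcal{H}} \def\C{\mathcal{C}}
\def\Q{\mathcal{Q}} \def\K{\mathcal{K}}
\def\x{\times} \def\but{\setminus} \def\eps{\varepsilon} \def\phi{\varphi}
\def\lf{\mathrm{lf}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Lim}{Lim} \DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im} \DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Derived limits over a pospace: Three columns suffice}
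\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov recovered the Steenrod--Sitnikov homology of a finite-dimensional separable metrizable space $X$
from the homology of its neighborhoods $U$ by a spectral sequence $\Lim^pH_q(U)\Rightarrow H_{q-p}(X)$,
in which the derived limits $\Lim^p$ depend on a topology on the set of neighborhoods.

We obtain such a spectral sequence for every metrizable $X$, embedded as a closed subset in any ANR,
and prove that $\Lim^pH_q(U)=0$ for $p\ge3$. With field coefficients $\Lim^2$ vanishes too, so that Milnor's
short exact sequence extends to all metrizable spaces. There is a dual theorem for \v Cech cohomology.

Over the integers $\Lim^2$ can be nonzero, and for arbitrary subsets of the Hilbert cube the reconstruction fails.
The two examples also answer two known questions in the negative: the map from \v Cech homology with compact supports
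to \v Cech homology need not be onto for locally compact spaces, and Steenrod--Sitnikov homology
is not an invariant of strong shape.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonempty subset of a metrizable ANR $M$, and let $U$ run over the open neighborhoods of $X$.
If $X$ is compact, its Steenrod homology fits in Milnor's exact sequence \cite{Mi}
\[0\to\lim\nolimits^1H_{n+1}(U)\to H_n(X)\to\lim H_n(U)\to0.\]
In general $H_n(X)$ will denote Steenrod--Sitnikov homology, the direct limit of the Steenrod homology of compact
subsets of $X$. On ANRs it agrees with singular homology. Our aim is to find what becomes of Milnor's sequence
when nothing is assumed about $X$ except metrizability.

Throughout, the coefficient ring $R$ is either $\Z$ or a field, and $H^n(X)$ is \v Cech cohomology.
All proofs are in ZFC.

\subsection{Known reconstructions}
Milnor's sequence remains valid for spaces that contain a compactum with polyhedral complement \cite{M-V}.
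Beyond this class the ordinary derived limits $\lim^pH_q(U)$ depend on the axioms of set theory, already for
{\it local compacta} (locally compact separable metrizable spaces). Strong homology, which is assembled from these
limits, differs from $H_*$ on local compacta under the Continuum Hypothesis \cite{MP}, while it is consistent that
the two agree on this class \cite{BBM}, \cite{Ban}.

Melikhov \cite{M-IV} introduced derived limits $\Lim^p$ that are sensitive to a topology on the indexing poset.
He constructed a spectral sequence $\Lim^pH^q(K)\Rightarrow H^{p+q}(X)$, with $K$ running over compact subsets of $X$,
and deduced from it by duality a spectral sequence
\[\Lim^pH_q(U)\Rightarrow H_{q-p}(X)\qquad\text{for }X\subset M=S^m\tag{$*$}\]
\cite[Theorems C and D]{M-IV}. This reconstructs the homology of finite-dimensional separable metrizable spaces.
Among the problems listed at the end of \cite{M-IV} are those of proving vanishing theorems for $\Lim^p$, of describing
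$\Lim^p$ as derived functors, and of comparing $\Lim^0$ with $\lim$.

\subsection{Homology}
Let $U(X)$ be the set of open neighborhoods of $X$ in $M$, ordered by inclusion. We give it the Fell topology, generated
by the sets $\{U\mid U\supset C\}$ for compact $C\subset M$ and $\{U\mid U\not\supset V\}$ for open $V\subset M$.
For compact $M$ this is the topology of the Hausdorff metric on the complements, which is the one used in $(*)$.
The groups $H_q(U)$ form a partially ordered sheaf over $U(X)$, whose local sections are given by singular cycles.
The definition of its derived limits is recalled in \S\ref{order complex}.

\begin{maintheorem}\label{thA}
Let $X$ be a closed, or locally closed, subset of an ANR $M$.

(a) The groups $\Lim^pH_q(U)$ depend only on $X$, and vanish for $p\ge3$.

(b) There is a spectral sequence $E^2_{-p,q}=\Lim^pH_q(U)\Rightarrow H_{q-p}(X)$. That is, there are subgroups
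$F^2_n\subset F^1_n\subset H_n(X)$ with $F^1_n/F^2_n\simeq\Lim^1H_{n+1}(U)$ and exact sequences
\[0\to F^1_n\to H_n(X)\xrightarrow{j}\Lim^0H_n(U)\xrightarrow{d}\Lim^2H_{n+1}(U)\to F^2_{n-1}\to0,\]
where $j$ is induced by the inclusions $X\subset U$.

(c) If $R$ is a field, then $\Lim^2H_q(U)=0$ and there is an exact sequence
\[0\to\Lim^1H_{n+1}(U)\to H_n(X)\to\Lim^0H_n(U)\to0.\]
\end{maintheorem}

Every metrizable space is a closed subset of an ANR, so neither dimension nor weight is restricted.
For locally compact $X\subset S^m$, Theorem \ref{thA} says that the $E^2$ term of $(*)$ itself has only three columns.
For other subsets of spheres the two spectral sequences can differ, and $(*)$ admits no uniform bound on the number of
columns (Example \ref{long}).

\subsection{Cohomology}
When $X$ is closed in $M$, let $Z(X)$ be the set of all $Z=C\but X$ with $C\subset M$ compact, ordered by reverse inclusion.
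Its topology is generated by the sets $\{Z\mid Z\subset U\}$ for $U\in U(X)$ and $\{Z\mid Z\cap V\ne\emptyset\}$ for open
$V\subset M$. We have $H^q_c(Z)=H^q(C,C\cap X)$. If $M$ is an absolute retract, every $C$ contracts within a larger
compact set, so the pro-group $H^{q+1}_c(Z)$ is isomorphic to the pro-group $\tilde H^q(K)$ of compact subsets of $X$.
Thus the next theorem uses the same pro-groups as \cite[Theorem C]{M-IV}, over a different indexing space.

\begin{maintheorem}\label{thB}
Let $X$ be a closed subset of an absolute retract $M$. The groups $\Lim^pH^q_c(Z)$ depend only on $X$. They vanish
for $p\ge3$, and for $p\ge2$ if $R$ is a field. There is a spectral sequence
\[E_2^{pq}=\Lim^pH_c^{q+1}(Z)\Rightarrow\tilde H^{p+q}(X).\]
\end{maintheorem}

\subsection{Sharpness}
Let $\tau_n\colon\colim_K\check H_n(K)\to\lim_UH_n(U)$ be the natural map from \v Cech homology with compact supports to
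\v Cech homology. Its surjectivity for local compacta is proved for $n=0$ in \cite{M-III}, and is stated there as an open
problem in general.

\begin{maintheorem}\label{thC}
(a) If $X$ is a local compactum, then $\coker\tau_n\simeq\im d$. In particular, $\tau_n$ is onto if $R$ is a field.

(b) For $R=\Z$ and each $n\ge1$ there is an $(n+1)$-dimensional local compactum for which $\tau_n$ is not onto.
For this space $d\ne0$ and $\Lim^2H_{n+1}(U)\ne0$.
\end{maintheorem}

One might try to extend $(*)$ by simply replacing the sphere with the Hilbert cube $Q$. This is impossible, so the condition
on the embedding in Theorem \ref{thA} cannot be omitted.

\begin{maintheorem}\label{thD}
There is a subset $B\subset Q$ such that all open neighborhoods of $B$ are contractible, but $H_0(B)$ has infinite rank.
Consequently, Steenrod--Sitnikov homology of separable metrizable spaces is not an invariant of strong shape.
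\end{maintheorem}

The question of strong shape invariance was raised by Sklyarenko; see the introductions of \cite{M-I} and \cite{M-V}.
Theorem \ref{thD} also shows that the ordinary derived limits do not determine $H_*(X)$
(compare \cite[Problem II(a)]{M-III}).

The proofs of Theorems \ref{thA} and \ref{thB} have three steps. We identify $\Lim^p$ with sheaf cohomology of a
non-Hausdorff space (Theorem \ref{comparison}), and replace neighborhoods with subcomplexes of a cell complex
(\S\ref{model}). The main step is that the sheaves of cellular chains modulo boundaries are acyclic (Theorem \ref{cokernel}).
Hence every homology sheaf has an acyclic resolution of length two.

\section{Background: Derived limits as sheaf cohomology}

All sheaves are sheaves of $R$-modules. We call a sheaf {\it acyclic} if its cohomology vanishes in positive degrees.
Two standard facts, valid for arbitrary spaces, will be used. A cohomology class of positive degree vanishes on some
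neighborhood of any given point. The projection $Y\x[0,1]\to Y$ induces an isomorphism between the cohomology of a sheaf
on $Y$ and that of its pullback \cite[\S II.11]{Br}; we refer to this as homotopy invariance.

\subsection{Sheaves as inverse systems}
For points of a space $T$ write $x\preceq y$ if every open set containing $x$ contains $y$. A sheaf $\G$ on $T$ then has
a {\it bonding map} $\G_x\to\G_y$, sending the germ at $x$ of a local section to its germ at $y$.
If $f,g\colon T'\to T$ are continuous and $f\preceq g$ pointwise, the bonding maps form a homomorphism
$\beta\colon f^*\G\to g^*\G$.

A {\it morphism} $(T,\G)\to(T',\G')$ consists of a continuous map $a\colon T'\to T$ and a homomorphism
$\phi\colon a^*\G\to\G'$. It induces $\phi_*a^*\colon H^p(T;\G)\to H^p(T';\G')$. Morphisms $(a,\phi)$ and $(a',\phi')$ are
{\it congruent} if there is a continuous $c\colon T'\to T$ such that $c\preceq a$, $c\preceq a'$ and $\phi\beta=\phi'\beta$
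on $c^*\G$. This imitates the definition of a pro-category, with all index maps required to be continuous.

\begin{lemma}\label{congruent}
(a) If $f\preceq g$, then $\beta_*f^*=g^*\colon H^p(T;\G)\to H^p(T';g^*\G)$.

(b) Congruent morphisms induce the same map in cohomology.

(c) If $T_0\subset T$ and there is a continuous $m\colon T\to T_0$ with $m\preceq\id$, then the restriction
$H^p(T;\G)\to H^p(T_0;\G|_{T_0})$ is an isomorphism.
\end{lemma}

\begin{proof}[Proof. (a)]
Pullback is exact and $\beta$ is natural in $\G$. So both sides are morphisms of $\delta$-functors defined on the universal
$\delta$-functor $H^*(T;-)$. They agree in degree $0$.
\end{proof}

\begin{proof}[(b)]
By (a), $\phi_*a^*=(\phi\beta)_*c^*=(\phi'\beta)_*c^*=\phi'_*a'^*$.
\end{proof}

\begin{proof}[(c)]
Both composites of the restriction morphism with $(m,\beta)$ are congruent to the identity.
\end{proof}

\subsection{The order complex}\label{order complex}
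Let $P$ be a poset with a topology. As in \cite{M-IV}, $[P]$ denotes the same set with only the open up-sets as open sets.
Thus $x\le y$ implies $x\preceq y$ in $[P]$. The order complex $|P|$ is the set of monotone right-continuous step functions
$f\colon[0,1)\to P$ with finitely many steps. It carries the Hartman--Mycielski topology of convergence in measure.
This is the coarsest topology in which $\mu\big(J\cap f^{-1}(V)\big)$ is a lower semicontinuous function of $f$ for every
interval $J$ and every open $V\subset P$, where $\mu$ is Lebesgue measure.

Let $\lambda(f)$ be the last value of $f$. For an open up-set $W$ we have $\lambda^{-1}(W)=\{f\mid\mu f^{-1}(W)>0\}$, so
$\lambda\colon|P|\to[P]$ is continuous. For a sheaf $\G$ on $[P]$ put
\[\Lim^p\G=H^p(|P|;\lambda^*\G).\]
For Hausdorff $P$ these are the derived limits of \cite[\S5.2]{M-IV}. Indeed, the pullback of $\G$ to $P$ is a posheaf,
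whose structure maps are the bonding maps. The sheaf on $|P|$ assigned to it in \cite{M-IV} has stalks $\G_{\lambda(f)}$,
and $s\lambda$ is a continuous section of it for every local section $s$ of $\G$. Hence that sheaf is $\lambda^*\G$.

We call $P$ {\it admissible} if any two elements have a meet $x\wedge y$, and for each $p\in P$
\begin{enumerate}
\item[(S1)] the map $x\mapsto x\wedge p$ is continuous;
\item[(S2)] for every neighborhood $V$ of $p$ there is an open up-set $W\ni p$, closed under $\wedge$, such that
$\{x\in W\mid x\le p\}\subset V$.
\end{enumerate}
If $V$ is an up-set, then $W\subset V$, since $x\ge x\wedge p\in V$ for $x\in W$. So the sets $W$ form a base of $[P]$.

The following theorem is in the spirit of the comparison theorems of McCord for discrete posets \cite{Mc} and of Moerdijk
for \'etale categories \cite{Mo}.

\begin{theorem}\label{comparison}
If $P$ is admissible, then $\lambda^*\colon H^n([P];\G)\to\Lim^n\G$ is an isomorphism for every sheaf $\G$ on $[P]$.
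\end{theorem}

\begin{proof}
Regard $p\in P$ as a constant function. By the Leray spectral sequence of $\lambda$, it suffices to show that the restriction
\[\colim_{W\ni p}H^n(\lambda^{-1}W;\lambda^*\G)\to H^n(\{p\};\G_p)\]
is injective. (For $n=0$ it is left inverse to the natural map $\G_p\to(\lambda_*\lambda^*\G)_p$.)
Let $\alpha\in H^n(\lambda^{-1}W_0;\lambda^*\G)$ restrict to zero at $p$. Then $\alpha$ vanishes on a neighborhood $O$ of
$p$ in $|P|$. There is a neighborhood $V$ of $p$ in $P$ such that $O$ contains all $f\in|P|$ with values in $V$.
Choose $W\subset W_0$ as in (S2), and let $Y=\lambda^{-1}W$. We will show that $\alpha|_Y=0$.

Let $\Omega=\{(f,s)\in Y\x[0,1)\mid\mu f^{-1}(W)>1-s\}$, and let $\pi\colon\Omega\to Y$ be the projection.
Its fibers are intervals. The open sets $Y_k=\{f\mid\mu f^{-1}(W)>1/k\}$ cover $Y$, and over $Y_k$ the space $\Omega$
deformation retracts fiberwise onto the section $s=1-1/k$. By homotopy invariance, for every sheaf $\K$ on $Y$ we have
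$\pi_*\pi^*\K=\K$, and the higher direct images of $\pi^*\K$ vanish. So $\pi^*$ is an isomorphism in cohomology.

Define $h_u\colon\Omega\to Y$ for $0\le u\le1$ by $h_u(f,s)(t)=f\big(us+(1-us)t\big)$. All values of $g=h_1(f,s)$ lie in $W$.
For $1\le u\le2$ let $h_u(f,s)(t)$ be $g(t)\wedge p$ if $t<u-1$ and $g(t)$ otherwise. The homotopy $h$ is continuous.
Indeed, $\mu\big(J\cap f^{-1}(V')\big)$ is jointly lower semicontinuous in $f$ and the endpoints of $J$ for each open $V'$,
and the preimage of $V'$ under $x\mapsto x\wedge p$ is open by (S1). By the choice of $W$, the image of $h_2$ lies in $O$.

We have $\lambda h_u\le\lambda\pi$ for all $u$. So $\beta_*h^*\alpha$ is a class on $\Omega\x[0,2]$ with coefficients in the
pullback of $(\lambda\pi)^*\G$. It restricts to $\pi^*(\alpha|_Y)$ at $u=0$ and to $\beta_*h_2^*\alpha=0$ at $u=2$.
By homotopy invariance $\pi^*(\alpha|_Y)=0$, whence $\alpha|_Y=0$.
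\end{proof}

\section{Sheaves of cellular chains}\label{chains}

\subsection{Dual families}
Let $I$ be the set of cells of a regular CW complex, with incidence numbers $[i:j]$. We allow two structures of a graded
poset on $I$: the face order with grading by dimension, and the opposite order with grading by minus the dimension.
The differential $\partial$ is the boundary in the first case and the coboundary in the second.

Let $\nu$ and $\kappa$ be nonempty families of down-sets of $I$. Assume that $\nu$ is closed under finite intersections
and passage to larger down-sets, that $\kappa$ is closed under finite unions and passage to smaller down-sets, and that
\begin{enumerate}
\item[(D1)] $\bigcup\kappa=I$ and $\bigcap\nu=\emptyset$;
\item[(D2)] $S\but A$ is finite for all $S\in\kappa$ and $A\in\nu$.
\end{enumerate}
These conditions are modeled on the duality between compacta and neighborhoods in \cite{M-I} and \cite{M-II}.
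We topologize $\nu$ by the base $W_S=\{A\in\nu\mid A\supset S\}$, $S\in\kappa$.

For $i\in I$ the set $\{A\mid i\in A\}$ is open. Take the quotient of the constant sheaf $R$ that vanishes exactly on this
set, and let $\C$ be the direct sum of these sheaves over all $i$. Thus $\C$ is a graded sheaf on $\nu$, generated by global
sections $e_i$, and its stalk at $A$ is free on the $e_i$ with $i\notin A$.

Call a family of sections {\it locally finite} if every point has a neighborhood on which all but finitely many of them
vanish. For $S\in\kappa$ the family $(e_i)_{i\in S}$ is locally finite, since on the neighborhood $W_{S\cap A}$ of $A$ only
those with $i\in S\but A$ can be nonzero. In particular, the formula $\partial e_i=\sum_{j<i}[i:j]e_j$ makes $\C$ a chain
complex of sheaves. Let $C^\kappa$ be the complex of all, possibly infinite, chains $\sum c_ie_i$ supported in a member
of $\kappa$.

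\begin{lemma}\label{sections}
$\Gamma(\C_q)=C^\kappa_q$.
\end{lemma}

\begin{proof}
By local finiteness every element of $C^\kappa_q$ defines a section, and by (D1) distinct elements define distinct sections.
Conversely, let $c$ be a section. The coefficient $c_i$ of $e_i$ in the germ of $c$ at $A\not\ni i$ is independent of $A$,
because the germs are compatible with the bonding maps and $\nu$ is closed under intersections. The stalk of $\C$ at the
point $I\in\nu$ is zero, so $c$ vanishes on some $W_S$. If $i\notin S$, choose $A\in\nu$ with $i\notin A$.
Then $i\notin A\cup S\in W_S$, and hence $c_i=0$.
\end{proof}

\subsection{Locally finite generation}
The first lemma is a sheaf version of the familiar dual of Eklof's lemma on transfinite extensions.

\begin{lemma}\label{transfinite}
Let $\G=\G^0\supset\G^1\supset\dots\supset\G^\gamma=0$ be a well-ordered chain of sheaves on a space. Suppose that for every
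limit ordinal $\alpha\le\gamma$, each point has a neighborhood over which $\G^{\alpha'}=\G^\alpha$ for some $\alpha'<\alpha$.
If all $\G^\alpha/\G^{\alpha+1}$ are acyclic, then so is $\G$.
\end{lemma}

\begin{proof}
Let $D_\alpha$ be the complex of global sections of the Godement resolution of $\G/\G^\alpha$. Each map
$D_{\alpha+1}\to D_\alpha$ is onto, and its kernel is exact in positive degrees. The Godement resolution commutes with
restriction to open sets, so the hypothesis gives $D_\alpha=\lim_{\alpha'<\alpha}D_{\alpha'}$ for limit $\alpha$.

Let $z\in D_\gamma$ be a cocycle of positive degree, with images $z_\alpha\in D_\alpha$. We construct compatible $b_\alpha$
with $\delta b_\alpha=z_\alpha$. At a successor stage, lift $b_\alpha$ to $b\in D_{\alpha+1}$. Then $z_{\alpha+1}-\delta b$
is a cocycle in the kernel, so it equals $\delta b'$ with $b'$ in the kernel, and we put $b_{\alpha+1}=b+b'$.
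At a limit stage take the limit. Finally $z=\delta b_\gamma$.
\end{proof}

The next lemma plays the role of Roos's theorem that $\lim^p$ vanishes for $p\ge2$ on systems of finitely generated abelian
groups (see \cite{Je}).

\begin{lemma}\label{generated}
A sheaf $\G$ on $\nu$ generated by a locally finite family of global sections $g_\alpha$ is acyclic.
If $R$ is a field, every global section of $\G$ is of the form $\sum c_\alpha g_\alpha$ with $c_\alpha\in R$.
\end{lemma}

\begin{proof}
First let $\G$ be generated by one section $g$. The annihilator of the germ $g_A$ is an ideal of $R$, which increases with $A$.
Suppose that one of these ideals, say the one at $A_0$, is minimal among them. Then $\G$ is constant on
$T_0=\{A\in\nu\mid A\subset A_0\}$. Every nonempty open subset of $T_0$ contains $A_0$, so this constant sheaf is flabby and
its sections are multiples of $g$. The map $A\mapsto A\cap A_0$ is continuous. So by Lemma \ref{congruent}(c), $\G$ is
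acyclic and $\Gamma(\G)=Rg$.

A minimal annihilator exists if $R$ is a field. For $R=\Z$ it exists if some stalk is infinite, or if $\G$ is killed by
a positive integer. In the remaining case all stalks are finite, so every point has a neighborhood over which $k!\,\G=0$ for
some $k$. The sheaf $k!\,\G/(k+1)!\,\G$ is generated by one section and killed by $k+1$, so it is acyclic.
By Lemma \ref{transfinite}, $\G$ is acyclic.

In general, index the $g_\alpha$ by the ordinals $\alpha<\gamma$, and let $\G^\alpha$ be generated by the $g_{\alpha'}$ with
$\alpha'\ge\alpha$. Each $\G^\alpha/\G^{\alpha+1}$ is generated by $g_\alpha$, and local finiteness gives the condition at limit
ordinals. So Lemma \ref{transfinite} applies.

If $R$ is a field and $z\in\Gamma(\G)$, choose $c_\alpha$ recursively so that $z-\sum_{\alpha'<\alpha}c_{\alpha'}g_{\alpha'}$
is a section of $\G^\alpha$ for each $\alpha\le\gamma$. This is possible at successor stages because
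$\Gamma(\G^\alpha/\G^{\alpha+1})=Rg_\alpha$, and persists at limit stages by local finiteness.
\end{proof}

\subsection{An acyclic resolution}
Let $\Q_q=\C_q/\partial\C_{q+1}$, and let $\pi_q\colon C^\kappa_q\to\Gamma(\Q_q)$ be induced by the projection.

\begin{theorem}\label{cokernel}
The sheaves $\Q_q$ and $\C_q$ are acyclic. If $R$ is a field, $\pi_q$ is onto.
\end{theorem}

\begin{proof}
For $S\in\kappa$ define $\rho\colon\nu\to\nu$ by $\rho(A)=A\cup S$. It is continuous, since $\rho^{-1}(W_{S'})=W_{S''}$,
where $S''\subset S'$ is the down-set generated by $S'\but S$. Also $\id\preceq\rho$, so we have
$\beta\colon\Q_q\to\rho^*\Q_q$. The stalk of $\Q_q$ at $A\cup S$ is the quotient of its stalk at $A$ by the $e_i$ of degree $q$
with $i\in S$. Hence there is an exact sequence
\[0\to\Q^S_q\to\Q_q\xrightarrow{\beta}\rho^*\Q_q\to0,\]
where $\Q_q^S$ is the subsheaf generated by these $e_i$. They form a locally finite family.

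Let $\alpha\in H^p(\nu;\Q_q)$. Then $\alpha$ vanishes on some basic neighborhood $W_S$ of the point $I$. (For $p=0$ this
holds because the stalk at $I$ is zero.) For this $S$ the image of $\rho$ lies in $W_S$, so $\beta_*\alpha=\rho^*\alpha=0$ by
Lemma \ref{congruent}(a). Thus $\alpha$ comes from $H^p(\nu;\Q^S_q)$. By Lemma \ref{generated}, $\alpha=0$ if $p>0$, and
$\alpha=\sum_{i\in S}c_ie_i$ if $p=0$ and $R$ is a field.
The same argument with $\partial$ replaced by $0$ applies to $\C_q$.
\end{proof}

\begin{theorem}\label{algebraic}
Let $L^p_q=H^p\big(\nu;\h_q(\C)\big)$, where $\h_q(\C)$ is the homology sheaf. Then $L^p_q=0$ for $p\ge3$, and for $p\ge2$ if
$R$ is a field. There are subgroups $F^2_n\subset F^1_n\subset H_n(C^\kappa)$ with $F^1_n/F^2_n\simeq L^1_{n+1}$ and exact
sequences
\[0\to F^1_n\to H_n(C^\kappa)\to L^0_n\to L^2_{n+1}\to F^2_{n-1}\to0,\]
in which the class of a cycle is sent to the section of $\h_n(\C)$ that it defines.
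\end{theorem}

\begin{proof}
By Theorem \ref{cokernel},
\[0\to\h_q(\C)\to\Q_q\xrightarrow{\partial}\C_{q-1}\to\Q_{q-1}\to0\]
is an acyclic resolution. So by Lemma \ref{sections}, $L^*_q$ is the cohomology of the complex
\[\Gamma(\Q_q)\xrightarrow{\bar\partial_q}C^\kappa_{q-1}\xrightarrow{\pi_{q-1}}\Gamma(\Q_{q-1}).\]
Together with the last assertion of Theorem \ref{cokernel}, this proves the vanishing.

Since $\partial_q=\bar\partial_q\pi_q$, in $C^\kappa_n$ we have
$\im\partial_{n+1}\subset\im\bar\partial_{n+1}\subset\ker\pi_n\subset\ker\partial_n$. Put
$F^2_n=\im\bar\partial_{n+1}/\im\partial_{n+1}$ and $F^1_n=\ker\pi_n/\im\partial_{n+1}$. Then $F^1_n/F^2_n\simeq L^1_{n+1}$.
The kernel--cokernel sequence of the composition $\bar\partial_n\pi_n$ gives an exact sequence
\[0\to\ker\pi_n\to\ker\partial_n\to\ker\bar\partial_n\to\coker\pi_n\to\im\bar\partial_n/\im\partial_n\to0.\]
Its last three terms are $L^0_n$, $L^2_{n+1}$ and $F^2_{n-1}$. It remains to divide the first two by $\im\partial_{n+1}$.
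\end{proof}

\section{Neighborhoods and compacta}

\subsection{The two sheaves}
Both $U(X)$ and $Z(X)$ are admissible. The meets are intersection and union respectively, and (S1) is immediate on the
subbasic sets. In (S2) one takes $W=\{U\mid U\supset C\}$ and $W=\{Z\mid Z\subset U\}$ respectively, since the subbasic
sets of the other kind are down-sets. These $W$ therefore form bases of $[U(X)]$ and $[Z(X)]$. For closed $X$ the first base
can be written as $\{U\mid U\supset Z\}$, $Z\in Z(X)$.

Let $\h_q$ be the sheaf on $[U(X)]$ with stalks $H_q(U)$, in which every singular cycle $c$ of $M$ defines a section
$U\mapsto[c]$ over the set of those $U$ that contain its support. This is a sheaf because cycles homologous in $U$ are
homologous in a compact subset of $U$.

For closed $X$, tautness and excision \cite[\S6.6]{Sp} give
\[H^q_c(Z)\simeq H^q(X\cup Z,X)\simeq\colim H^q(U,U'),\]
where $U'\subset U$ are in $U(X)$ and $Z\subset U$. Let $\h^q$ be the sheaf on $[Z(X)]$ with these stalks, in which every
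$\gamma\in H^q(U,U')$ defines a section over $\{Z\mid Z\subset U\}$.

The groups in Theorems \ref{thA} and \ref{thB} are $\Lim^p\h_q$ and $\Lim^p\h^q$. By Theorem \ref{comparison},
\[\Lim^pH_q(U)\simeq H^p\big([U(X)];\h_q\big),\qquad\Lim^pH^q_c(Z)\simeq H^p\big([Z(X)];\h^q\big).\]
In particular, $\Lim^0H_q(U)$ is the group of continuous threads in $\lim H_q(U)$.

\begin{remark}
The order of $U(X)$ need not be closed if $M\but X$ is not locally compact. Declaring the sets $\{U\mid y\notin U\}$ open
makes $U(X)$ an admissible pospace with the same $[U(X)]$, and hence with the same derived limits.
For $X\subsetneq M=S^m$ the neighborhood $S^m$ is omitted in \cite{M-IV}, which is harmless by Lemma \ref{congruent}(c).
By the naturality of Alexander duality, the posheaves in $(*)$ are those given by $\h_q$, up to the usual adjustment for
reduced groups.
\end{remark}

\begin{lemma}\label{invariance}
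(a) The groups $\Lim^p\h_q$ are the same for all ANRs containing $X$ as a locally closed subset. For $p=0$ the isomorphism
respects the threads induced by elements of $H_q(X)$.

(b) The groups $\Lim^p\h^q$ are the same for all absolute retracts containing $X$ as a closed subset.
\end{lemma}

\begin{proof}[Proof. (a)]
Let $M$ and $M_1$ be two such ANRs. The identity of $X$ extends to a map $f\colon O\to M_1$, where $O$ is an open neighborhood
of $X$ in $M$. The map $U_1\mapsto f^{-1}(U_1)$ is continuous, since for compact $C\subset O$ the condition
$f^{-1}(U_1)\supset C$ means $U_1\supset f(C)$. Together with $f_*\colon H_q(f^{-1}U_1)\to H_q(U_1)$ it is a morphism,
and it respects the threads coming from $X$.

Any two extensions are joined, on a smaller neighborhood $O'$, by a homotopy $f_s$ fixed on $X$. Their morphisms are congruent
by means of the continuous map $U_1\mapsto\{y\in O'\mid f_s(y)\in U_1\text{ for all }s\}$. The construction respects
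composition. So by Lemma \ref{congruent}(b), an extension in the opposite direction induces the inverse map.
\end{proof}

\begin{proof}[(b)]
Now the extensions and homotopies are defined on all of $M$. Use the continuous map $Z\mapsto f(Z)\but X$ and
$f^*\colon H^q\big(X\cup f(Z),X\big)\to H^q(X\cup Z,X)$. The congruence is given by $Z\mapsto\bigcup_sf_s(Z)\but X$.
\end{proof}

\subsection{A cubical model}\label{model}
We now choose $M$ and, following an idea of Dugundji \cite{Du}, replace $M\but X$ with a complex whose cells shrink near $X$.

Embed $X$ in the Banach space $E=c_0(J)$ for a suitable set $J$. For instance, if $J=\bigsqcup_kJ_k$ is a $\sigma$-discrete
base of $X$ and the metric is bounded by $1$, use the coordinates $2^{-k}d(x,X\but V)$, $V\in J_k$. Let
\[M'=E\x(0,1],\qquad M=X\x\{0\}\cup M',\]
with the maximum metric, and identify $X$ with the closed subset $X\x\{0\}$. Since $M$ is homotopy dense in the convex set
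$E\x[0,1]$, it is an absolute retract \cite[Chapter 6]{Sa}. We call the second coordinate $t(y)$ the {\it height} of $y\in M$.

A {\it cube of level $k$} is a product over $J$ of points $\{2^{-k}m\}$ and intervals $[2^{-k}m,2^{-k}(m+1)]$, $m\in\Z$,
in which all but finitely many factors are $\{0\}$. The sets $\sigma\x\{2^{-k}\}$ and $\sigma\x[2^{-k-1},2^{-k}]$, where $k\ge0$
and $\sigma$ is a cube of level $k$, are the closed cells of a regular CW complex $N$. We give $N$ the CW topology and denote
the continuous inclusion $N\to M'$ by $\iota$. A cell containing $y$ has diameter at most $2t(y)$, and the heights of its
points lie between $t(y)/2$ and $2t(y)$.

For $x\in E$ and $\eps\ge0$ let $x^\eps$ have the coordinates $\sgn(x_j)\max(|x_j|-\eps,0)$. Define a homotopy
$r_s\colon M\to M$, $0\le s\le1$, by $r_s(x,t)=(x^{st},t)$, and let $r=r_1$. This homotopy starts at the identity, preserves
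heights, and moves $y$ by at most $t(y)$. The track of each cell lies in a finite subcomplex, so $r_s$ is also a homotopy of $N$.

If $y=(x,t)\in M'$, the set $J_y=\{j\mid|x_j|\ge t/2\}$ is finite, and $r$ sends the $t/4$-ball about $y$ into a bounded subset
of $\R^{J_y}\x[t/2,1]$, hence into a finite subcomplex. Therefore $r\colon M'\to N$ is continuous, and there is a smallest
subcomplex $L_y$ containing the $r$-image of some neighborhood of $y$. It is finite, and $L_{y'}\subset L_y$ for all $y'$ near $y$.
By minimality every maximal cell of $L_y$ contains $r(y)$, so $L_y$ lies within $3t(y)$ of $y$.

For $U\in U(X)$ let $a(U)$ be the union of all closed cells contained in $U$. Let $\nu$ consist of the subcomplexes of $N$
that contain some $a(U)$. Let $\kappa$ consist of the subcomplexes that have compact closure in $M$ and only finitely many cells
above each positive height. On a member of $\kappa$ the CW topology agrees with the metric one, and $\kappa\subset Z(X)$.

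These families satisfy the assumptions of \S\ref{chains} for the face order. Only (D2) needs a comment: a cell of
$S\in\kappa$ not contained in $U$ meets the compact set $\bar S\but U$, on which the height is bounded away from zero.
We give $\nu$ the base $\{A\mid A\supset S\}$ as before, and give $\kappa$ the base $\{S\mid S\subset A\}$, $A\in\nu$.

For $Z\in Z(X)$, $U\in U(X)$, $S\in\kappa$ and $A\in\nu$ put
\begin{align*}
\ell(Z)&=\textstyle\bigcup_{y\in Z}L_y,& b(A)&=X\cup\{y\in M'\mid L_y\subset A\},\\
Z^+&=\textstyle\bigcup_sr_s(Z),& U^-&=\{y\in M\mid r_s(y)\in U\text{ for all }s\}.
\end{align*}
Also let $S^\sharp$ be the smallest subcomplex containing $\bigcup_sr_s(S)$, and let $A^\flat$ be the union of the closed cells
whose tracks under $r_s$ lie in $A$.

\begin{lemma}\label{adjoint}
The following maps are well defined and continuous:
\begin{gather*}
a\colon[U(X)]\to\nu,\qquad b\colon\nu\to[U(X)],\\
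\text{the inclusion }\kappa\to[Z(X)],\qquad\ell\colon[Z(X)]\to\kappa,
\end{gather*}
and the self-maps $U\mapsto U^-$, $A\mapsto A^\flat$, $Z\mapsto Z^+$, $S\mapsto S^\sharp$ of these four spaces.
\end{lemma}

\begin{proof}
The part of $Z$ at heights $\ge\eps$ is compact. Hence the same holds for $Z^+$, and $\ell(Z)$ has finitely many cells above each
positive height. So does $S^\sharp$. Every point $y$ of $\ell(Z)$ or $Z^+$ is within $6t(y)$ of $Z$, and every point $y$ of
$S^\sharp$ is within $6t(y)$ of $S$. So a sequence in any of these three sets with heights tending to zero has a cluster point
in $X$. Thus $\ell(Z),S^\sharp\in\kappa$ and $Z^+\in Z(X)$.

Clearly $U^-\in U(X)$. Let $A\supset a(U)$. The points $y$ whose closed $3t(y)$-ball lies in $U$ form a set containing
some $U'\in U(X)$. Then $b(A)\supset U'$ and $A^\flat\supset a(U')$. As $b(A)\but X$ is open, we get $b(A)\in U(X)$ and
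$A^\flat\in\nu$.

Finally, we have the equivalences
\begin{align*}
S\subset U&\iff S\subset a(U),&\ell(Z)\subset A&\iff Z\subset b(A),\\
Z^+\subset U&\iff Z\subset U^-,&S^\sharp\subset A&\iff S\subset A^\flat.
\end{align*}
They show that under each of the eight maps the preimage of a basic open set is a basic open set.
\end{proof}

\subsection{Spectral sequences}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{invariance}(a) we may take $M$ as in \S\ref{model}. We identify the terms in Theorem \ref{algebraic}.

By excision and the contractibility of $M$, the sheaf $\tilde\h_{q-1}$ of reduced homology is isomorphic to the sheaf with
stalks $H_q(M',U\but X)$ and local sections given by relative singular cycles. The sheaf $\h_q(\C)$ on $\nu$ has stalks
$H_q(N,A)$, and its local sections are likewise given by relative cycles. So $a$ and $b$, together with the maps
\[\iota_*\colon H_q\big(N,a(U)\big)\to H_q(M',U\but X),\qquad r_*\colon H_q\big(M',b(A)\but X\big)\to H_q(N,A),\]
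are morphisms in both directions between $\big(\nu,\h_q(\C)\big)$ and $\big([U(X)],\tilde\h_{q-1}\big)$.
The homotopy $r_s$ shows that their composites are congruent to the identities, by means of the continuous maps
$U\mapsto b(a(U))\cap U^-$ and $A\mapsto a(b(A))\cap A^\flat$. By Lemma \ref{congruent}(b),
\[L^p_q\simeq\Lim^p\tilde H_{q-1}(U).\]

For $Z\in Z(X)$ let $H^\lf_q(Z)$ be the reduced Steenrod homology of its one-point compactification. This is a proper homotopy
functor, it equals $H_q(C,C\cap X)$ when $Z=C\but X$, and on locally finite complexes it is computed by infinite cellular
chains (see \cite{Mi}, \cite{M1}). Hence
\[H_q(C^\kappa)=\colim_{S\in\kappa}H_q^\lf(S),\qquad\tilde H_{q-1}(X)\simeq H_q(M,X)=\colim_{Z\in Z(X)}H^\lf_q(Z),\]
where the limits are taken over inclusions. The inclusion $\kappa\subset Z(X)$ and the maps $r\colon Z\to\ell(Z)$ induce
mutually inverse isomorphisms between these direct limits, because $r_s\colon Z\to Z^+$ and $r_s\colon S\to S^\sharp$ are
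proper homotopies. The image in $H_q(M,U)$ of the class of a cycle $c\in C^\kappa_q$ is represented by the finite part of $c$
outside $a(U)$. So the map $H_q(C^\kappa)\to L^0_q$ corresponds to $j$.

Now Theorem \ref{algebraic}, with degrees shifted by one, gives all the assertions for reduced homology. A base point of $X$
splits off the constant sheaf $R$ from $\h_0$. This sheaf is flabby, since every nonempty open subset of $[U(X)]$ contains
the point $M$. So passing to unreduced homology just adds a summand $R$ to both $H_0(X)$ and $\Lim^0H_0(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By Lemma \ref{invariance}(b) we may again use \S\ref{model}. Give the set $I$ of cells the opposite order. The families
$\nu^*=\{I\but S\mid S\in\kappa\}$ and $\kappa^*=\{I\but A\mid A\in\nu\}$ satisfy the assumptions of \S\ref{chains}.
The space $\nu^*$ is homeomorphic to $\kappa$. The stalk of $\C$ at $S$ is the complex of finite cochains of $S$, and
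$C^{\kappa^*}$ is the direct limit of the cellular cochain complexes of the pairs $(N,A)$, $A\in\nu$.

Thus $\h_{-q}(\C)$ has stalks $H^q_c(S)$. Each class in $H^q(A,A')$, where $A'\subset A$ are in $\nu$, defines a section of it
over $\{S\mid S\subset A\}$. All germs arise in this way. Indeed, a finite cocycle of $S$ is a global section of $\C$ whose
differential vanishes at $S$, and hence on a basic neighborhood of $S$.

The map $\iota$ sends $\big(a(U),a(U')\big)$ into $(U,U')$, and $r$ sends $\big(b(A)\but X,b(A')\but X\big)$ into $(A,A')$.
Therefore the inclusion $\kappa\to[Z(X)]$ with the identity maps of $H^q_c(S)$, and $\ell$ with the maps
$r^*\colon H^q_c(\ell(Z))\to H^q_c(Z)$, take local sections to local sections and so are morphisms. Their composites are
congruent to the identities by means of $Z\mapsto\ell(Z)\cup Z^+$ and $S\mapsto\ell(S)\cup S^\sharp$.
Hence $L^p_{-q}\simeq\Lim^pH^q_c(Z)$.

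The maps $\iota$, $r$ and the homotopy $r_s$ also give
\[H_{-q}(C^{\kappa^*})=\colim_AH^q(N,A)\simeq\colim_UH^q(M',U\but X).\]
By excision and tautness the last group is $H^q(M,X)\simeq\tilde H^{q-1}(X)$. It remains to apply Theorem \ref{algebraic}.
\end{proof}

\section{Examples}

\subsection{Local compacta}
A local compactum embeds as a closed subset in the locally compact separable ANR $Q\x[0,\infty)$.

\begin{lemma}\label{lim0}
If $M$ is locally compact and separable, then $\Lim^0H_n(U)=\lim H_n(U)$.
\end{lemma}

\begin{proof}
Let $z=(z_U)$ be a thread. Fix $U$ and a cycle $c$ in $U$ representing $z_U$. Let $C_1\subset C_2\subset\dots$ be compact subsets
of $U$ that contain the support of $c$ and whose interiors cover $U$. If $z$ is not continuous at $U$, then for each $k$ there is
a neighborhood $U_k\supset C_k$ of $X$ with $z_{U_k}\ne[c]$.

The set $U'=U\cap\bigcap_kU_k$ contains $X$. It is open, because in the interior of $C_m$ only the terms with $k<m$ matter.
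Let $c'$ be a cycle in $U'$ representing $z_{U'}$. Then $c'$ is homologous to $c$ in $U$, hence in some $C_k$, and hence in $U_k$.
So $z_{U_k}=[c']=[c]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}. (a)]
By Milnor's sequence, $H_n(K)\to\check H_n(K)$ is onto for compact $K$. So $\tau_n$ and $j$ have the same image.
Now apply Lemma \ref{lim0} and Theorem \ref{thA}.
\end{proof}

\begin{proof}[(b)]
Let $Y_m$ be obtained from $S^n$ by attaching an $(n+1)$-cell along a map of degree $2^m$. The identity of $S^n$ extends to maps
$Y_{m+1}\to Y_m$. Their inverse limit $Y$ is a compactum of dimension at most $n+1$ containing $S^n$. By Milnor's sequence,
$H_n(Y)=\lim\Z/2^m$ is the group $\hat\Z_2$ of $2$-adic integers, and the image of $H_n(S^n)$ is $\Z\subset\hat\Z_2$.

Choose a base point in $S^n$. Let $Y^{(k)}\subset Y^\N$ be the $k$th coordinate axis through the base point, and let
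$S^{(k)}\subset Y^{(k)}$ be its sphere. Then $\Sigma=\bigcup_kS^{(k)}$ is the $n$-dimensional Hawaiian earring. Put
\[X=\Sigma\x[0,\infty)\ \cup\ \bigcup_kY^{(k)}\x\{k\}.\]
This is a closed $(n+1)$-dimensional subset of $Y^\N\x[0,\infty)$, and so a local compactum. Let $i_k\colon Y\to X$ be the
embedding onto $Y^{(k)}\x\{k\}$, and let $p_k\colon X\to Y$ be the $k$th coordinate. Then $p_ki_k=\id$, and $p_ki_l$ is constant
for $l\ne k$.

Let $U\in U(X)$. We claim that $i_{k*}\colon H_n(Y)\to H_n(U)$ is zero for all large $k$. The spheres $S^{(k)}\x\{0\}$ converge to
a point of $X$, so for large $k$ they are null-homotopic in $U$. Then so are the spheres $S^{(k)}\x\{k\}$. Since $U$ is an ANR,
$i_k\colon Y\to U$ factors up to homotopy through some $Y_m$. As $H_n(Y_m)$ is generated by the class of $S^n$, the claim follows.

Fix $\xi\in\hat\Z_2\but\Z$. By the claim the sums
\[z_U=\sum_ki_{k*}(\xi)\in H_n(U)\]
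are finite, and they form a thread. Suppose that this thread is the image of some $w\in H_n(K)$ with $K\subset X$ compact.
Choose $k$ so that $K$ misses $Y^{(k)}\x\{k\}$. Then $p_k(K)\subset S^n$, so $p_{k*}(w)\in\Z$. On the other hand, for each $m$ the
composite $X\xrightarrow{p_k}Y\to Y_m$ extends over some $U$, and the extension sends $z_U$ to $\xi\bmod2^m$.
Hence $p_{k*}(w)=\xi$, a contradiction. So $\tau_n$ is not onto, and $d\ne0$ by (a).
\end{proof}

\subsection{Bernstein sets}
Every uncountable compactum contains a {\it Bernstein set}, that is, a set $B$ such that neither $B$ nor its complement contains
an uncountable compact set. A countable compactum is zero-dimensional, so its points represent linearly independent classes
in $H_0$. Hence the points of $B$ are linearly independent in $H_0(B)$.

\begin{proof}[Proof of Theorem \ref{thD}]
Let $B$ be a Bernstein set in $Q$. We have just seen that $H_0(B)$ has infinite rank. The complement of an open neighborhood $U$
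of $B$ is compact and misses $B$, so it is countable. Points of $Q$ are Z-sets, and the complement of a countable union of Z-sets
is homotopy dense in $Q$ \cite[Chapter 5]{vM}. So $U$ is contractible.

The open neighborhoods of a subset of a metrizable ANR form its ANR-resolution \cite[\S I.6]{MS}, and therefore represent
its strong shape \cite{Mard}. The constant maps form a levelwise homotopy equivalence of this system with a point, and levelwise
homotopy equivalences are invertible in the strong homotopy category of inverse systems \cite{EH}.
So $B$ has the strong shape of a point.
\end{proof}

In particular, for $B\subset Q$ the groups $\Lim^pH_q(U)$ are those of a point, and no spectral sequence leads from them to
$H_*(B)$. Theorem \ref{thA} does recover $H_*(B)$, once $B$ is embedded as a closed set.

\begin{example}\label{long}
Let $B$ be a Bernstein set in $S^m$, $m\ge2$. Its compact subsets $K$ have no cohomology in positive degrees.
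So \cite[Theorem C]{M-IV} and Sitnikov duality give
\[\Lim^{m-1}H^0(K)\simeq H^{m-1}(B)\simeq\tilde H_0(S^m\but B)\ne0.\]
Likewise, the neighborhoods $U\ne S^m$ of $B$ have reduced homology only in degree $m-1$, and $(*)$ gives
$\Lim^{m-1}H_{m-1}(U)\ne0$. Thus the vanishing in Theorems \ref{thA} and \ref{thB} does not extend to all the indexing spaces
used in \cite{M-IV}.
\end{example}

\section{Discussion}

The following questions are not settled by the results above.
\begin{enumerate}
\item Does Theorem \ref{thA} hold for every coefficient group? The proof of Lemma \ref{generated} uses that the proper quotients
of $R$ are finite or zero.

\item The subgroups $F^2_n$ and the differential $d$ were constructed in a particular model. Are they natural with respect to
fine shape morphisms \cite{M-I}?

\item The space in Theorem \ref{thD} is not Polish. Is Steenrod--Sitnikov homology an invariant of strong shape for Polish spaces,
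or for finite-dimensional ones?

\item For local compacta, how are the groups $\Lim^pH_q(U)$ related to the definable cocycles of \cite{BBMT}?
\end{enumerate}

\end{document}
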